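# A short proof of the Hart–Torres equivalence between John–Nirenberg inequalities and weight invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart and Torres proved that, for abstract oscillation spaces of BMO type, the $p$-power John–Nirenberg property and invariance under Muckenhoupt weights are essentially equivalent. Their proof of the harder direction is an induction on the exponent. It uses a quantitative reverse Hölder inequality and requires the weighted constants to be uniformly controlled. We give a direct proof that needs none of these, and so obtain a stronger theorem: the John–Nirenberg property follows as soon as each individual $A_1$ weight has a finite constant. We prove both directions of the equivalence, with all the constants of Hart and Torres.

## 1. Setting and statements

We use the framework of [HT], whose results are numbered here as in the arXiv version. Let $(Y,\mu)$ be a $\sigma$-finite measure space and $\mathcal B$ a family of measurable sets with $0<\mu(B)<\infty$. Pointwise statements hold almost everywhere. We write $\langle g\rangle_B$ for the $\mu$-average of $g$ over $B$, $\|\cdot\|_p$ for the norm of $L^p(\mu)$, and $p'$ for the conjugate exponent. "Locally integrable" means integrable on every $B\in\mathcal B$.

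**Weights.** A weight is a locally integrable $w\ge0$ that is positive on every $B\in\mathcal B$. For $1<q,\delta<\infty$ put
$$
[w]_{A_q}=\sup_B\,\langle w\rangle_B\langle w^{-1/(q-1)}\rangle_B^{q-1},
\qquad
[w]_{RH_\delta}=\sup_B\frac{\langle w^\delta\rangle_B^{1/\delta}}{\langle w\rangle_B}.
$$
Let $A_q=\{w:[w]_{A_q}<\infty\}$, $A_\infty=\bigcup_{q>1}A_q$, and $RH_\delta=\{w\in A_\infty:[w]_{RH_\delta}<\infty\}$.

Let $M$ be a sublinear operator taking locally integrable functions to nonnegative measurable functions. It need not be a maximal operator. Put $m_q=\|M\|_{L^q\to L^q}$. A weight belongs to $A_1$ if $Mw\le Cw$ for some $C$, and $[w]_{A_1}$ is the least such $C$.

The structural assumptions in [HT] are as follows.

- **(A1)** $[w]_{A_q}\le [w]_{A_1}$ for $w\in A_1$ and $1<q<\infty$.
- **(A2)** $A_\infty=\bigcup_{\delta>1}RH_\delta$.
- **(A3)** $0<m_q<\infty$ for $1<q<\infty$, and $\limsup_{q\to1^+}m_q=\infty$.
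- **(A4)** For $q,t>1$ there are $\Delta(q,t)>1$ and $K(q,t)<\infty$ such that $[w]_{A_q}\le t$ implies $[w]_{RH_{\Delta(q,t)}}\le K(q,t)$.

In [HT], (A4) is stated for $t=[w]_{A_q}$ with monotone $\Delta$ and $K$, which implies the form above.

**Oscillation spaces.** Let $\mathfrak F$ be any set. Suppose a measurable function $\Lambda(f,B)\ge0$ is given for each $f\in\mathfrak F$ and $B\in\mathcal B$. For $0<r<\infty$ define
$$
\|g\|_{r,w,B}=\left(\frac{\langle |g|^rw\rangle_B}{\langle w\rangle_B}\right)^{1/r},
\qquad
\|f\|_{X_w^r}=\sup_B\|\Lambda(f,B)\|_{r,w,B},
$$
and let $X_w^r=\{f\in\mathfrak F:\|f\|_{X_w^r}<\infty\}$. These quantities increase with $r$. In $X_w^r$ we omit $r$ or $w$ when it equals $1$.

Let $b_{v,w}$ and $c_{r,s}(w)$ be the best constants in
$$
\|f\|_{X_w}\le b_{v,w}\|f\|_{X_v}\quad(f\in X_v),
\qquad
\|f\|_{X_w^s}\le c_{r,s}(w)\|f\|_{X_w^r}\quad(f\in X_w),
$$
with value $\infty$ if no constant works. Put $c_{r,s}=c_{r,s}(1)$ and
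$$
\Psi_q(t)=\sup\{b_{1,w}:[w]_{A_q}\le t\}.
$$

The space $X$ is *weight invariant* for a class $\mathcal W$ if $b_{v,w}<\infty$ for all $v,w\in\mathcal W$. This includes the equality $X_v=X_w$. The space $X_w$ has the *John–Nirenberg (JN) property* on an interval $I$ if $c_{r,s}(w)<\infty$ for all $r<s$ in $I$.

**Theorem A (weight invariance implies JN).** *Assume $0<m_q<\infty$ for $1<q<\infty$, and $b_{1,w}<\infty$ for each $w\in A_1$. Then $X$ has the JN property on $(0,\infty)$, and for $1<p<\infty$,*
$$
c_{1,p}\le 2\sup\{b_{1,w}:[w]_{A_1}\le 2m_{p'}\}. \tag{1}
$$
*If (A1) and (A4) also hold, then*
$$
c_{1,p}\le 2\Psi_{p'}(2m_{p'})<\infty. \tag{2}
$$

**Theorem B (JN implies weight invariance).**

*(a) Assume (A2). Suppose that, for some $w_0\in A_\infty$, the space $X_{w_0}$ has the JN property on $[1,\infty)$ and $X_{w_0}^r=X_{w_0}$ for $0<r<1$. Then $X$ is weight invariant for $A_\infty$, and every $X_w$ with $w\in A_\infty$ has the JN property on $(0,\infty)$. If $w_0\in A_p\cap RH_\sigma$ and $w\in A_q\cap RH_\delta$, where $1<p,q,\sigma,\delta<\infty$, then*
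$$
\begin{aligned}
b_{w_0,w}&\le c_{1,p\delta'}(w_0)\,[w_0]_{A_p}^{1/(p\delta')}[w]_{RH_\delta},\\
b_{w,w_0}&\le c_{1/(q\sigma'),1}(w_0)\,[w]_{A_q}[w_0]_{RH_\sigma}^{q\sigma'},\\
c_{1,t}(w)&\le c_{1,tp\delta'}(w_0)\,b_{w,w_0}\,[w_0]_{A_p}^{1/(tp\delta')}[w]_{RH_\delta}^{1/t}\qquad(t>1).
\end{aligned}
$$

*(b) Suppose $X$ has the JN property on $[1,s]$ for some $s>1$, and $X^r=X$ for $0<r<1$. Then $X$ is weight invariant for $RH_{s'}$. For $w\in A_q\cap RH_{s'}$ with $1<q<\infty$,*
$$
b_{1,w}\le c_{1,s}[w]_{RH_{s'}},\qquad b_{w,1}\le c_{1/q,1}[w]_{A_q}.
$$
*If also $w\in RH_\sigma$ with $\sigma>s'$, then $X_w$ has the JN property on $(0,s/\sigma']$, and*
$$
c_{1,s/\sigma'}(w)\le c_{1,s}\,c_{1/q,1}\,[w]_{RH_\sigma}^{\sigma'/s}[w]_{A_q}.
$$

## 2. Previous results and what is new

The main result of [HT] consists of its Theorems 3.2, 3.3 and 4.2. Parts (a) and (b) of Theorem B are Theorems 3.3 and 3.2, respectively. The latter is stated there with the larger exponent $\sigma/(s(\sigma-s'))$ in place of $\sigma'/s$, although its proof gives $\sigma'/s$.

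Theorem 4.2 of [HT] is the harder direction. It concludes the JN property on $(0,\infty)$ and the bound (2) from three hypotheses:

1. all of (A1)–(A4);
2. weight invariance for some class $A_{p_0}$ with $1<p_0<\infty$;
3. the uniformity condition $\Psi_q(2m_q)<\infty$ for $1<q<p_0$.

Theorem A contains this result, because $1\in A_{p_0}$ and, by (A1), $A_1\subset A_{p_0}$.

The proof in [HT] is the only published proof of the abstract theorem that I know. It applies the Rubio de Francia algorithm to $\Lambda(f,B)^{p-1}\chi_B$, so it must first establish the $L^p$ bound in a qualitative form. That takes an induction on $p$. Each step builds a weight, raises it to a power by the reverse Hölder inequality, and estimates the characteristic of that power by a separate lemma. The estimate is then absorbed using the blow-up of $m_q$. The weights depend on $f$ and $B$, which is why the uniformity condition is imposed.

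Here we majorize a test function instead, and observe that **the resulting single weight serves all $f$ and all $B$ at once**. This has two consequences.

- **A simpler proof.** The induction, its auxiliary exponents, the powers of weights and the lemma about them all disappear.
- **A stronger theorem.** The JN conclusion needs neither the uniformity condition, nor (A2), nor (A4), nor the blow-up of $m_q$. Only the one-sided inequality for $A_1$ weights is assumed. Assumption (A4) is used solely to show that the number $\Psi_{p'}(2m_{p'})$ in (2) is finite.

For Theorem B the tool is Hölder's inequality, as in [HT]. Composing two one-weight inequalities replaces their three two-weight computations.

The individual ingredients are classical. The majorant below is Rubio de Francia's [R], written as a fixed point. Pairing it with duality is the standard mechanism of extrapolation from $A_1$, where uniform control of the constants is part of the hypothesis [CMP]. Our last step is the usual series proof of the uniform boundedness principle. For $A_1$ majorants in general see [KMM], and for related results on classical BMO in $\mathbb R^n$ see [I, LLO]. No theorem from these works is used. We need only Hölder's inequality, its converse, and the contraction principle.

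## 3. Consequences of Hölder's inequality

For measurable $g\ge0$, Hölder's inequality gives
$$
\langle g^rw\rangle_B\le\langle g^{r\delta'}\rangle_B^{1/\delta'}\langle w^\delta\rangle_B^{1/\delta},
\qquad
\langle g^r\rangle_B^q\le\langle g^{rq}v\rangle_B\langle v^{-1/(q-1)}\rangle_B^{q-1}.
$$
Hence, for $w\in RH_\delta$, $v\in A_q$ and $r>0$,
$$
\|g\|_{r,w,B}\le[w]_{RH_\delta}^{1/r}\,\|g\|_{r\delta',1,B}, \tag{3}
$$
$$
\|g\|_{r,1,B}\le[v]_{A_q}^{1/(rq)}\,\|g\|_{rq,v,B}. \tag{4}
$$

We also need a standard interpolation fact, which takes the place of [HT, Lemma 3.1].

**Lemma.** *If $c_{1,s}(w)<\infty$ for some $s>1$, then $X_w$ has the JN property on $(0,s]$.*

*Proof.* Given $0<r<1$, choose $\theta\in(0,1)$ with $1=\theta/r+(1-\theta)/s$. For $f\in X_w$, Hölder's inequality gives
$$
\|f\|_{X_w}\le\|f\|_{X_w^r}^{\theta}\|f\|_{X_w^s}^{1-\theta}
\le\|f\|_{X_w^r}^{\theta}\bigl(c_{1,s}(w)\|f\|_{X_w}\bigr)^{1-\theta}.
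$$
Thus $c_{r,1}(w)<\infty$, and so $c_{r,s}(w)<\infty$. Monotonicity in the exponent covers all pairs in $[r,s]$. ∎

## 4. Proof of Theorem A

Fix $1<p<\infty$ and put $m=m_{p'}$. If $\|f\|_X=0$, then $\Lambda(f,B)=0$ on every $B$, so such $f$ can be ignored. On the set $H=\{h>0:\|h\|_{p'}\le1\}$ define
$$
S(h)=\sup_{0<\|f\|_X<\infty}\ \sup_{B\in\mathcal B}\ 
\frac{1}{\|f\|_X\,\mu(B)^{1/p}}\int_B\Lambda(f,B)\,h\,d\mu .
$$
The converse of Hölder's inequality says that $\|g\|_p=\sup_{h\in H}\int gh\,d\mu$ for every measurable $g\ge0$, whether or not $\|g\|_p$ is finite. (Strictly positive $h$ suffice: by $\sigma$-finiteness $H$ contains some $h_0$, and we may replace $h\ge0$ by $(1-\varepsilon)h+\varepsilon h_0$.) Therefore
$$
c_{1,p}=\sup_{h\in H}S(h). \tag{5}
$$

**$S$ is finite at each $h\in H$.** Sublinearity gives $|Mu-Mv|\le M(u-v)$. So $u\mapsto h+Mu/(2m)$ is a contraction of real $L^{p'}(\mu)$, and it has a fixed point
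$$
w=h+\frac{Mw}{2m}.
$$
From this equation we read off $w\ge h>0$, $Mw\le2mw$, and $\|w\|_{p'}\le1+\frac12\|w\|_{p'}$. Thus $w$ is a weight with $[w]_{A_1}\le2m$ and $\|w\|_{p'}\le2$. For every $f\in X$ and every $B$,
$$
\int_B\Lambda(f,B)\,h\,d\mu
\le\int_B\Lambda(f,B)\,w\,d\mu
\le b_{1,w}\|f\|_X\int_Bw\,d\mu
\le2b_{1,w}\|f\|_X\,\mu(B)^{1/p}.
$$
Hence $S(h)\le2b_{1,w}<\infty$. Together with (5), this proves (1).

**$S$ is bounded on $H$.** Otherwise choose $h_n\in H$ with $S(h_n)>4^n$. Then $h=\sum_{n\ge1}2^{-n}h_n$ belongs to $H$, and $S(h)\ge2^{-n}S(h_n)>2^n$ for every $n$. This contradicts $S(h)<\infty$.

So $c_{1,p}<\infty$ for every $p>1$, and the Lemma gives the JN property on $(0,\infty)$.

Finally, (1) and (A1) give $c_{1,p}\le2\Psi_{p'}(2m_{p'})$. Under (A4), inequality (3) with $r=1$ gives
$$
\Psi_q(t)\le K(q,t)\,c_{1,\Delta(q,t)'}<\infty\qquad(q,t>1),
$$
which is also the estimate of [HT, Proposition 3.4]. Since $\Psi_q$ is nondecreasing, it is finite everywhere. This proves (2). ∎

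## 5. Proof of Theorem B

Apply (3) and then (4) to $g=\Lambda(f,B)$, and take the supremum over $B$. For $w\in RH_\delta$, $v\in A_q$ and every $f\in\mathfrak F$, we get
$$
\|f\|_{X_w^r}\le[w]_{RH_\delta}^{1/r}\,[v]_{A_q}^{1/(rq\delta')}\,\|f\|_{X_v^{rq\delta'}}. \tag{6}
$$

**(a)** Let $w\in A_\infty$. By (A2), exponents $p,q,\sigma,\delta$ as in the statement exist. Two instances of (6) are
$$
\|f\|_{X_w^t}\le[w]_{RH_\delta}^{1/t}[w_0]_{A_p}^{1/(tp\delta')}\|f\|_{X_{w_0}^{tp\delta'}}, \tag{7}
$$
$$
\|f\|_{X_{w_0}^{1/(q\sigma')}}\le[w_0]_{RH_\sigma}^{q\sigma'}[w]_{A_q}\|f\|_{X_w}. \tag{8}
$$
The bound for $b_{w_0,w}$ follows from (7) with $t=1$. By (8), every $f\in X_w$ lies in $X_{w_0}^{1/(q\sigma')}=X_{w_0}$. The constant $c_{1/(q\sigma'),1}(w_0)$, finite by the Lemma, therefore applies to $f$, and (8) gives the bound for $b_{w,w_0}$. The bound for $c_{1,t}(w)$ now follows from (7).

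The Lemma gives the JN property of $X_w$ on $(0,\infty)$. Weight invariance follows from $b_{v,w}\le b_{v,w_0}b_{w_0,w}$.

**(b)** By (4), $\|f\|_{X^{1/q}}\le[w]_{A_q}\|f\|_{X_w}$. Hence $X_w\subset X^{1/q}=X$ and $b_{w,1}\le c_{1/q,1}[w]_{A_q}$, which is finite by the Lemma. If $w\in RH_\sigma$ with $\sigma\ge s'$, then (3) gives
$$
\|f\|_{X_w^{s/\sigma'}}\le[w]_{RH_\sigma}^{\sigma'/s}\,c_{1,s}\,\|f\|_X\qquad(f\in X).
$$
For $\sigma=s'$ this is the bound for $b_{1,w}$, and weight invariance follows. For $\sigma>s'$, insert $\|f\|_X\le b_{w,1}\|f\|_{X_w}$ and apply the Lemma. ∎

This completes the proof of the Hart–Torres theorem. Since Theorem A has no uniformity hypothesis, the two directions now form an exact equivalence.

**Corollary.** *Assume (A1), (A2), and $0<m_q<\infty$ for $1<q<\infty$. The following are equivalent.*

1. *$b_{1,w}<\infty$ for every $w\in A_1$.*
2. *$X$ has the JN property on $(0,\infty)$.*
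3. *For every $w\in A_\infty$ and $r>0$, the quantities $\|f\|_{X_w^r}$ and $\|f\|_X$ are comparable on $X$.*

*If $X^r=X$ for $0<r<1$, these are also equivalent to weight invariance for $A_\infty$.*

*Proof.* Theorem A gives $1\Rightarrow2$. Inequalities (3) and (4) give $2\Rightarrow3$, and (A1) gives $3\Rightarrow1$. For the last assertion, statement 2 implies weight invariance by Theorem B(a) with $w_0=1$, and weight invariance implies statement 1 by (A1). ∎

## 6. The two-weight description of BMO

The principal application in [HT] also has a short proof. It is not needed for the results above. Let $BMO$ be the space $X$ obtained when $\mathfrak F$ consists of all locally integrable functions and $\Lambda(f,B)=|f-\langle f\rangle_B|$.

**Proposition.** *Assume (A2), and suppose $BMO$ has the JN property on $[1,\infty)$. Let $v,w\in A_\infty$ and $0<p<\infty$. A measurable $f$ belongs to $BMO$ if and only if $fv$ is locally integrable and*
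$$
N:=\sup_B\|f-a_B\|_{p,w,B}<\infty,\qquad\text{where } a_B=\frac{\langle fv\rangle_B}{\langle v\rangle_B}.
$$
*In that case $N\approx\|f\|_{BMO}$.*

*Proof.* Let $f\in BMO$. By (A2), (3) and the JN property, both $\|f-\langle f\rangle_B\|_{p,w,B}$ and $\|f-\langle f\rangle_B\|_{1,v,B}$ are $\lesssim\|f\|_{BMO}$. The second bound shows that $fv$ is locally integrable and that $|a_B-\langle f\rangle_B|\lesssim\|f\|_{BMO}$. Hence $N\lesssim\|f\|_{BMO}$.

Conversely, let $N<\infty$. Choose $q$ with $w\in A_q$, and put $r=\min(p/q,1/2)$ and $L=[w]_{A_q}^{1/p}N$. By (4), $\langle|f-a_B|^r\rangle_B\le L^r$ for all $B$. Fix $B_0\in\mathcal B$ and let $u=|f-a_{B_0}|^r$. Since
$$
\bigl|u-|a_B-a_{B_0}|^r\bigr|\le|f-a_B|^r,
$$
the function $u$ is locally integrable and $\|u\|_{BMO}\le2L^r$. Therefore
$$
\langle|f-a_{B_0}|\rangle_{B_0}^{\,r}=\|u\|_{1/r,1,B_0}
\le c_{1,1/r}\|u\|_{BMO}+\langle u\rangle_{B_0}
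\le(2c_{1,1/r}+1)L^r.
$$
As $B_0$ was arbitrary, $f\in BMO$ and $\|f\|_{BMO}\lesssim N$. ∎

This derives Theorems 5.2, 5.5, 5.7 and 5.14 of [HT] from the unweighted John–Nirenberg inequality and the reverse Hölder inequality in their respective settings. The device of applying John–Nirenberg to $|f-a_{B_0}|^r$ is taken from [HT, Lemma 5.1], where it is adapted from [LY] and iterated. One application suffices here.

## References

[CMP] D. Cruz-Uribe, J. M. Martell and C. Pérez, *Weights, Extrapolation and the Theory of Rubio de Francia*, Birkhäuser, 2011.

[HT] J. Hart and R. H. Torres, *John–Nirenberg inequalities and weight invariant BMO spaces*, arXiv:1707.01141.

[I] M. Izuki, *Another proof of characterization of BMO via Banach function spaces*, Rev. Un. Mat. Argentina 57 (2016).

[KMM] G. Knese, J. E. McCarthy and K. Moen, *Unions of Lebesgue spaces and $A_1$ majorants*, arXiv:1302.7315.

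[LLO] A. K. Lerner, E. Lorist and S. Ombrosi, *BMO with respect to Banach function spaces*, arXiv:2204.11099.

[LY] R. Long and L. Yang, *BMO functions in spaces of homogeneous type*, Sci. Sinica Ser. A 27 (1984), 695–708.

[R] J. L. Rubio de Francia, *Factorization theory and $A_p$ weights*, Amer. J. Math. 106 (1984), 533–547.
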